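\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\G}{\mathscr{G}}

\begin{document}

\title[$S$-graphs and flows]{The Canonical $S$-graphs and Flows on a Binary Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. To non-negative integers $c_1,\ldots,c_n$ Joseph attached a finite set $Z(\bc)$ of linear functions, the canonical $S$-set. He proved that it is the set of extremal points of a convex set $K(\bc)\subset\mathbb Q^n$ given by explicit inequalities. A short, self-contained proof of this theorem is presented. One affine change of variables turns $K(\bc)$ into the set of flows on a binary tree, and $Z(\bc)$ into the set of those flows which never split.

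\section{Introduction}\label{1}

Convex combinations are taken with rational coefficients. Every argument holds unchanged over $\mathbb R$.

\subsection{$S$-graphs}\label{1.1}

The $S$-graphs of Joseph \cite{J1} are labelled graphs whose vertices carry linear functions. The maxima of these functions enter into his approach to the Kashiwara $B(\infty)$ crystal. For the canonical $S$-graphs he showed in \cite[Thm.~1.4]{J2} that the functions are exactly the extremal points of a certain polytope. This result is used in \cite{J3} to compare $S$-sets with the trails of Berenstein and Zelevinsky.

Our purpose is to give a simpler proof of it. The proof occupies Sections \ref{2} and \ref{3} and uses only the definitions recalled below. Section \ref{4} records a closed formula for the functions which comes out of the argument.

\subsection{Order Relations and Binary Fusion}\label{1.2}

Write $N=\{1,\ldots,n\}$ and $\hat N=N\cup\{n+1\}$, where $n\geq 1$. Let $\bc$ consist of non-negative integers $c_k:k\in N$, together with a linear order $\prec$ on $N$ such that $c_i\leq c_j$ whenever $i\prec j$. The $c_k$ may vanish or coincide. List $N$ as $s_1\prec\cdots\prec s_n$ and put $N_k=\{s_1,\ldots,s_k\}$, with $N_0=\emptyset$. The words ``least'', ``greater'' and ``consecutive'' refer to the usual order on the integers.

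The canonical $S$-graph $\G(\bc)$ is the last term of a sequence $\G_0,\ldots,\G_n$ of graphs with labelled vertices and edges, built by \emph{binary fusion} \cite[7.2]{J1}, \cite[3.1]{J2}. The graph $\G_0$ is a single vertex labelled $n+1$. Given $\G_{k-1}$, put $s=s_k$ and let $b$ be the least element of $N_{k-1}\cup\{n+1\}$ greater than $s$. Take two copies $\G^+,\G^-$ of $\G_{k-1}$. In $\G^-$ change every vertex label $b$ to $s$, and join each vertex so changed to its twin in $\G^+$ by an edge labelled $s$. The result is $\G_k$. (In the references the labels are renumbered $1,\ldots,k+1$ at each step, so that $b$ reads $s+1$. We keep their final names throughout.)

Each element of $N_k\cup\{n+1\}$ labels some vertex of $\G_k$. Hence the two copies are always joined, and $\G(\bc)$ is connected. Its \emph{distinguished vertex} $v^0$ is the one which lies in $\G^+$ at every step.

There is a second description of $\G(\bc)$, by tableaux \cite[Thm.~8.5]{J1}. We shall not need it.

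\subsection{Functions}\label{1.3}

Let $r^j:j\in\hat N$ be linearly independent linear functions. The functions $z_v$ attached to the vertices of $\G(\bc)$ are defined by $z_{v^0}=0$ and by the rule
\begin{equation}\label{eval}
z_v-z_{v'}=c_s(r^j-r^{j'}),
\end{equation}
whenever an edge labelled $s$ joins vertices $v,v'$ labelled $j,j'$. By connectedness there is at most one such family. Its existence, due to \cite{J1}, will be proved again in \ref{3.2}. The canonical $S$-set $Z(\bc)$ is the set of all the $z_v$.

\subsection{Convexity}\label{1.4}

Let $K(\bc)$ be the set of all $x\in\mathbb Q^n$ such that
\begin{gather}
0\leq x_k\leq c_k,\quad\text{for all }k\in N,\label{box}\\
x_b-x_a\geq\min\{0,c_b-c_a\},\quad\text{whenever $a<b$ are consecutive in some }N_k.\label{ineq}
\end{gather}
We always put $c_0=c_{n+1}=x_0=x_{n+1}=0$, and we identify $x$ with the function
\begin{equation}\label{ident}
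\sum_{k\in N}x_k(r^k-r^{k+1})=\sum_{j\in\hat N}(x_j-x_{j-1})r^j.
\end{equation}
Write $E(C)$ for the set of extremal points of a convex set $C$. Joseph's result is the following.

\begin{thm} $E(K(\bc))=Z(\bc)$.
\end{thm}

\subsection{}\label{1.5}

The only earlier proof known to us is that of \cite{J2}, which has three parts. The inclusion $Z(\bc)\subset K(\bc)$ is obtained from the tableau calculus of \cite{J1} and an induction \cite[2.2--3.2]{J2}. A second induction constructs, for each element of $Z(\bc)$, a linear form separating it from the others \cite[3.3, 3.4]{J2}. A third follows convex combinations through binary fusion to place $K(\bc)$ in the convex hull of $Z(\bc)$ \cite[3.5]{J2}. It is remarked there that the third part can be made to yield the first.

Here the three parts are replaced by one observation: the slacks in the inequalities defining $K(\bc)$ obey a conservation law on a binary tree. Thus the points of $K(\bc)$ are flows, and the extremal ones are obtained by setting a switch at each internal node to the left or to the right. The vertices of $\G(\bc)$ are these settings. Equation \eqref{eval} says that turning a switch diverts an amount $c_s$ from one leaf to another. No tableaux or separating forms appear, and equal or zero coefficients need no separate treatment.

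\subsection{}\label{1.6}

Several ingredients have precedents. The tree is the Cartesian tree of Vuillemin \cite{V}. The grouping of the inequalities in pairs, one pair for each $s\in N$, occurs in \cite[1.5, 3.5]{J2}. Joseph and Lamprou \cite{JL} described $\G(\bc)$ as a hypercube with some edges missing, and Lemma \ref{3.1} is a form of this description.

When $c_1\leq\cdots\leq c_n$, the set $K(\bc)$ written in the co-ordinates $x_k-x_{k-1}$ is the Pitman--Stanley polytope \cite{PS}. Baldoni and Vergne \cite[Example 16]{BV} realized that polytope by flows. Their device has been extended to other polytopes in \cite{DHMR} and \cite[Sect.~2]{Pre}. Lemma \ref{2.3} is an easy case of the classical description of extremal flows by forests \cite[Thm.~3.1]{GS}, and we include the usual proof. What appears to be new is the identification of $K(\bc)$, for arbitrary $\bc$, with a set of flows, and the resulting interpretation of \eqref{eval}.

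\section{Flows}\label{2}

\subsection{}\label{2.1}

Cut the segment $[0,n+1]$ at $s_1$, then at $s_2$, and so on. The pieces present after $k$ cuts are the $[a,b]$ with $a<b$ consecutive in $N_k\cup\{0,n+1\}$. The cut at $s$ divides one piece $I_s=[a,b]$ into two \emph{children}
$$I_s^-=[a,s],\qquad I_s^+=[s,b].$$
The pieces from all stages form a binary tree $T$. Its root is $[0,n+1]$, its internal nodes are the $I_s:s\in N$, and its $j^{th}$ leaf is $[j-1,j]$, for $j\in\hat N$.

Each endpoint of $I_s=[a,b]$ is $0$, $n+1$ or an earlier cut. Hence
$$d_s:=c_s-\max\{c_a,c_b\}\geq 0.$$
If $I_s$ is the root, then $d_s=c_s$. If $I_s$ is a child of $I_t$, then its endpoints are $t$ and an endpoint of $I_t$, so $d_s=c_s-c_t$. Summing over $I_s$ and its ancestors gives
\begin{equation}\label{tele}
\sum_{t\,:\,I_t\supseteq I_s}d_t=c_s.
\end{equation}

A \emph{flow} is a non-negative function $f:T\to\mathbb Q$ such that
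\begin{equation}\label{cons}
f([0,n+1])=0,\qquad f(I_s^-)+f(I_s^+)=f(I_s)+d_s,\quad\text{for all }s\in N.
\end{equation}
In words, $I_s$ receives $f(I_s)$ from its parent, adds its own \emph{supply} $d_s$, and shares the total between its children. Let $F$ be the convex set of all flows. Working down from the root, we see that

\smallskip
$(*)$ \emph{a solution of \eqref{cons}, non-negative or not, is determined by its values on one child of each internal node.}

\subsection{}\label{2.2}

For $x\in\mathbb Q^n$ and $[a,b]\in T$, define the slack
\begin{equation}\label{slack}
f_x([a,b])=x_b-x_a-\min\{0,c_b-c_a\}.
\end{equation}

\begin{lemma} The map $x\mapsto f_x$ is an affine bijection of $K(\bc)$ onto $F$.
\end{lemma}

\begin{proof}
Take $s\in N$ and write $I_s=[a,b]$. Since $c_s\geq c_a,c_b$, we have
\begin{equation}\label{child}
f_x(I_s^-)=x_s-x_a,\qquad f_x(I_s^+)=(c_s-x_s)-(c_b-x_b).
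\end{equation}
These add up to $x_b-x_a-c_b+c_s$, whilst $f_x(I_s)=x_b-x_a-c_b+\max\{c_a,c_b\}$. Also $f_x$ vanishes at the root. So $f_x$ solves \eqref{cons} for every $x\in\mathbb Q^n$.

Conversely let $f$ solve \eqref{cons}. The equations $x_s=x_a+f(I_s^-)$, taken in the order $\prec$, determine exactly one $x$, and $f=f_x$ by $(*)$. It remains to show that $x\in K(\bc)$ if and only if $f_x\geq 0$.

The inequalities $f_x([a,b])\geq0$ with $a,b\in N$ are precisely \eqref{ineq}. The others read $x_b\geq 0$ (if $a=0$) or $x_a\leq c_a$ (if $b=n+1$), so they follow from \eqref{box}. In the other direction, if $f_x\geq 0$, then \eqref{child} gives $x_s\geq x_a$ and $c_s-x_s\geq c_b-x_b$. Since \eqref{box} holds for the indices $0$ and $n+1$, it follows for all $s\in N$ by induction along $\prec$.
\end{proof}

\subsection{}\label{2.3}

A \emph{setting} is a family of signs $v=(v_s)\in\{+,-\}^N$. We picture a switch at each internal node $I_s$, which opens the child $I_s^{v_s}$ and closes the other one. Send each supply $d_t$ from $I_t$ down through open children until it reaches a leaf, and let $f^v(I)$ be the total amount entering $I$ from its parent. Then $f^v$ is a flow vanishing on all closed children. By $(*)$ it is the only such flow.

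\begin{lemma} $E(F)=\{f^v: v\in\{+,-\}^N\}$.
\end{lemma}

\begin{proof}
Suppose that $f^v$ is a convex combination of flows with positive coefficients. Being non-negative, these flows vanish on the closed children, so they all equal $f^v$. Thus $f^v$ is extremal.

Let $f$ be a flow which is none of the $f^v$. Then $f$ is positive on both children of some $I_s$, for otherwise it would vanish on the closed children of some setting. As the supplies are non-negative, an internal node at which $f$ is positive has a child at which $f$ is positive. Hence there are paths $P^\pm$ from $I_s^\pm$ down to leaves along which $f$ is positive, and they are disjoint. Let $g$ equal $1$ on $P^+$, $-1$ on $P^-$ and $0$ elsewhere. Then $g$ vanishes at the root and $g(I_t^-)+g(I_t^+)=g(I_t)$ for all $t\in N$. So $f\pm\varepsilon g$ are distinct flows for small rational $\varepsilon>0$, and their midpoint $f$ is not extremal.
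\end{proof}

\section{Binary Fusion Read from the Tree}\label{3}

\subsection{}\label{3.1}

Name a vertex of $\G_k$ by the signs $v_s:s\in N_k$, where $v_s$ records whether it fell in $\G^+$ or in $\G^-$ when $s$ was adjoined. The vertices of $\G(\bc)$ thereby become the settings, with $v^0=(+,\ldots,+)$. The \emph{route} of a setting is the path from the root to a leaf through open children.

\begin{lemma}\

\textup{(i)} The route of a vertex labelled $j$ ends at the $j^{th}$ leaf.

\textup{(ii)} Two vertices joined by an edge labelled $s$ differ only in the sign at $s$, and both their routes pass through $I_s$.
\end{lemma}

\begin{proof}
We check this for $\G_k$ and the tree formed by the first $k$ cuts, reading (i) as the assertion that the label is the right endpoint of the last piece of the route. For $k=0$ it is clear.

Let $s=s_k$ and $I_s=[a,b]$. Then $b$ is the integer so named in \ref{1.2}, and the vertices of $\G_{k-1}$ labelled $b$ are those whose route ends at $I_s$. The sign $+$ extends such a route to $[s,b]$ and the sign $-$ extends it to $[a,s]$. All other routes are unchanged. This agrees with the relabelling in \ref{1.2}, which gives (i). It also gives (ii) for the new edges. An old edge lies within $\G^+$ or within $\G^-$, so its ends receive the same new sign and (ii) persists.
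\end{proof}

\textbf{Remark.} In \cite[3.1, 3.5]{J2} the distinguished vertex is specified as the start of the ``pointed chain'', the path with vertex labels $n+1,\ldots,1$ and edge labels $n,\ldots,1$. This agrees with \ref{1.2}. Indeed along that path the sign at $s$ changes just once, by (ii). The label then drops from $s+1$ to $s$, so by (i) the change is from $+$ to $-$.

\subsection{}\label{3.2}

Let $x^v\in K(\bc)$ be the point corresponding to $f^v$ under Lemma \ref{2.2}. By \eqref{ident} and \eqref{slack}, the difference of two points is read off from the amounts arriving at the leaves:
\begin{equation}\label{leaves}
x-x'=\sum_{i\in\hat N}\bigl(f_x([i-1,i])-f_{x'}([i-1,i])\bigr)\,r^i.
\end{equation}

\begin{prop} One has $z_v=x^v$, for every vertex $v$ of $\G(\bc)$.
\end{prop}

\begin{proof}
We verify the conditions of \ref{1.3}. The flow $f^{v^0}$ vanishes on every $I_s^-$, so $x^{v^0}=0$ by \eqref{child}.

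Let an edge labelled $s$ join vertices $v,v'$ labelled $j,j'$. By Lemma \ref{3.1}(ii), passing from $v'$ to $v$ turns the switch at $I_s$ and no other, so it diverts just the supplies which go through $I_s$. Since $I_s$ lies on both routes, these are the supplies of $I_s$ and of all its ancestors. By \eqref{tele} they total $c_s$. They follow the route, so by Lemma \ref{3.1}(i) they reach the $j^{th}$ leaf under $v$ and the $j'^{\,th}$ leaf under $v'$. Now \eqref{leaves} gives $x^v-x^{v'}=c_s(r^j-r^{j'})$, which is \eqref{eval}.
\end{proof}

\subsection{}\label{3.3}

An affine bijection of convex sets preserves extremal points. So Lemmas \ref{2.2} and \ref{2.3} show that $E(K(\bc))$ is the set of all the $x^v$. By Proposition \ref{3.2} this set is $Z(\bc)$, and Theorem \ref{1.4} is proved. \qed

\section{A Closed Formula for the Functions}\label{4}

This section plays no part in the proof of the theorem.

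\subsection{}\label{4.1}

Write $I_t=[a_t,b_t]$, and let $j(v,t)$ be the number of the leaf which the supply $d_t$ reaches under the setting $v$. One has $j(v^0,t)=b_t$. Thus \eqref{leaves}, with $x=x^v$ and $x'=x^{v^0}=0$, gives
\begin{equation}\label{closed}
z_v=\sum_{t\in N}d_t\,(r^{j(v,t)}-r^{b_t}).
\end{equation}

\textbf{Example.} Let $n=3$ and $1\prec3\prec2$. Then $I_1=[0,4]$, $I_3=[1,4]$, $I_2=[1,3]$, with respective supplies $c_1$, $c_3-c_1$, $c_2-c_3$. By \eqref{child}, the set $K(\bc)$ is given by
$$0\leq x_1\leq c_1,\qquad x_1\leq x_3\leq c_3,\qquad x_1\leq x_2\leq x_3+c_2-c_3.$$
The setting $(v_1,v_2,v_3)=(-,-,+)$ sends $d_1,d_2,d_3$ to the leaves numbered $1,2,4$. Hence $z_v=c_1(r^1-r^4)+(c_2-c_3)(r^2-r^3)$. This is the function obtained from a tableau in \cite[4.2, Example 1]{J2}.

\subsection{}\label{4.2}

For $0\leq a<b\leq n+1$ with $b-a\geq2$, let $\Delta_{a,b}$ be the simplex with vertices $r^j-r^b:a<j\leq b$, and set
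$$d_{a,b}=\max\Bigl\{0,\ \min_{a<i<b}c_i-\max\{c_a,c_b\}\Bigr\}.$$
Then $K(\bc)$ is a Minkowski sum of simplices, of the kind studied by Postnikov \cite{P}.

\begin{cor} $K(\bc)=\sum_{a,b}d_{a,b}\,\Delta_{a,b}$.
\end{cor}

\begin{proof}
If $I_t=[a,b]$, then $t$ is the first cut strictly between $a$ and $b$, so $d_{a,b}=d_t$. If $d_{a,b}>0$, then each of $a,b$ is an end of the segment or is cut before all points between them, so $[a,b]$ is some $I_t$. The right hand side therefore equals $\Sigma:=\sum_t d_t\Delta_{a_t,b_t}$.

The bounded polyhedron $K(\bc)$ is the convex hull of its extremal points, so it lies in $\Sigma$ by Theorem \ref{1.4} and \eqref{closed}. Conversely, a point of $\Sigma$ is specified by dividing each supply $d_t$ among the leaves below $I_t$. Sending these shares down the tree defines a flow. By Lemma \ref{2.2} this flow is $f_x$ for some $x\in K(\bc)$, and by \eqref{leaves} with $x'=0$, the point $x$ is the given one.
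\end{proof}

\textbf{Remark.} The order $\prec$ does not occur in this sum. So $K(\bc)$, and with it $Z(\bc)$, is independent of the way in which $\prec$ breaks ties among the $c_k$. This recovers a result of \cite[5.8]{JL}.

\end{document}
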